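\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dv}{div}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A first-order proof of Wu's criterion]{A first-order proof of Wu's criterion\\ for conformally K\"ahler Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that a simply connected Einstein four-manifold of positive scalar curvature is conformally K\"ahler if and only if $\det W^+>0$. We deduce this from the structure equations of $\Lambda^+$ by computing one divergence with the product rule. No Weitzenb\"ock formula is used. The same computation gives the stronger theorem of Catino and Dameno, in which the largest eigenvalue of $W^+$ is only assumed to be simple.
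\end{abstract}
\maketitle

\section{Introduction}

Let $(M,h)$ be a connected oriented Riemannian four-manifold without boundary, with scalar curvature $s$. Let $\alpha\ge\beta\ge\gamma$ be the eigenvalues of its self-dual Weyl curvature $W^+\colon\Lambda^+\to\Lambda^+$, so that $\alpha+\beta+\gamma=0$. K\"ahler structures are understood to induce the given orientation.

\begin{theorem}[Wu \cite{Wu}]\label{thm:wu}
A compact simply connected Einstein four-manifold of positive scalar curvature is conformally K\"ahler if and only if $\det W^+>0$ everywhere.
\end{theorem}

Einstein metrics satisfy $\delta W^+=0$, and $\det W^+>0$ means $\alpha>0>\beta$. So the hard direction, ``if'', is a special case of the following result, which we also prove.

\begin{theorem}[Catino--Dameno \cite{CD}]\label{thm:simple}
Suppose that $M$ is compact, $\delta W^+=0$, and $\alpha>\beta$ everywhere. Then $\alpha^{2/3}h$ is K\"ahler on $M$ or on a double cover. No cover is needed if $M$ is simply connected.
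\end{theorem}

\subsection*{Previous proofs}
Wu solves a system of partial differential inequalities to construct a subharmonic function of $|W^+|^2$ and $\det W^+$. This gives $\beta=\gamma$, and he concludes by a theorem of Derdzi\'nski \cite{Der}.

The simplest previous proof that I know is LeBrun's \cite{LeB}, which extends to $\beta\le\alpha/4$, $\alpha\neq0$. He passes to the metric $\alpha^{2/3}h$, using the weighted conformal invariance of the equation $\delta W^+=0$. He then combines the Weitzenb\"ock formula for the weighted Weyl tensor with the Weitzenb\"ock formula for $2$-forms and two eigenvalue estimates. Biquard, Gauduchon and LeBrun \cite{BGL}, and Andersson and Araneda \cite{AA}, put this argument in divergence form. Catino and Dameno obtain Theorem~\ref{thm:simple} by adding Derdzi\'nski's first-order identities to it. All these proofs rest on the second-order Weitzenb\"ock equation for $W^+$.

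\subsection*{What is new}
The contribution here is the proof. Let $\omega$ be the top eigenform of $W^+$, of length $\sqrt2$, and define a $1$-form $V$ by $d(\alpha^{2/3}\omega)=V\wedge\omega$. We observe that $V$ factors as $\frac13\alpha^{-1/3}(\beta-\gamma)N$, where $N$ measures the non-integrability of the almost complex structure of $\omega$. The structure equations give $\dv N$ directly, and the product rule then yields
\begin{equation}\label{eq:main}
\boxed{\;3\alpha^{1/3}\dv V=2(\beta-\gamma)^2+\frac{2(\alpha-\beta)(\alpha-\gamma)}{3\alpha}\,|N|^2.\;}
\end{equation}
On a compact manifold both terms on the right must vanish, and the theorem follows. Thus the two Weitzenb\"ock formulas, the weighted conformal invariance and the eigenvalue estimates are all unnecessary, as is Derdzi\'nski's theorem.

The moving frame, the weight $\alpha^{2/3}$ and formula \eqref{eq:A} below come from \cite{Der}, and formula \eqref{eq:B} is one component of the curvature equations used there. We prove both formulas. The $3$-form $*V$ is, up to sign, the boundary term in \cite{BGL,AA}. Step 3 below is the classical case $\beta=\gamma$; see \cite{Der}, and \cite{KS} for a treatment by differential forms.

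Theorems \ref{thm:wu} and \ref{thm:simple} are proved in Sections \ref{sec:frame}--\ref{sec:converse}. The appendix, which they do not use, treats $\det W^+\ge0$.

\section{The structure equations}\label{sec:frame}

We identify $1$-forms with vector fields, so that $d{*X}=(\dv X)\vol$, and we put $\Delta=\dv\circ\, d$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and repeated indices are not summed.

A \emph{frame} is a smooth local frame of $\Lambda^+$ which at each point has the form
\[
\omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}+e^{42},\qquad \omega_3=e^{14}+e^{23}
\]
in some oriented orthonormal coframe. Any three orthogonal self-dual forms of length $\sqrt2$ form a frame, after changing the sign of $\omega_3$ if necessary. The maps $J_ia=*(a\wedge\omega_i)$ on $1$-forms are isometries, and
\[
J_i^2=-1,\qquad J_iJ_j=J_k=-J_jJ_i,\qquad a\wedge b\wedge\omega_i=\ip{J_ia}{b}\vol .
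\]
In particular, $a\mapsto a\wedge\omega_i$ is an isomorphism $\Lambda^1\to\Lambda^3$.

Cartan's structure equations for the Levi-Civita connection on $\Lambda^+$ are
\begin{equation}\label{eq:cartan}
\nabla\omega_i=a_j\otimes\omega_k-a_k\otimes\omega_j,\qquad da_i-a_j\wedge a_k=\mathcal R\omega_i .
\end{equation}
Here the $a_i$ are the connection $1$-forms, and $\mathcal R$ is the curvature operator, whose $\Lambda^+\to\Lambda^+$ block is $W^++s/12$. Set
\[
X_i=J_ia_i .
\]
The quaternion relations give $a_j\wedge\omega_k=X_j\wedge\omega_i$ and $-a_k\wedge\omega_j=X_k\wedge\omega_i$. Hence
\begin{equation}\label{eq:lee}
d\omega_i=a_j\wedge\omega_k-a_k\wedge\omega_j=(X_j+X_k)\wedge\omega_i .
\end{equation}

Since $W^+=\frac12\sum_i(W^+\omega_i)\otimes\omega_i$ is a self-dual $\Lambda^+$-valued $2$-form, the equation $\delta W^+=0$ says that its exterior covariant derivative vanishes:
\begin{equation}\label{eq:bianchi}
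d(W^+\omega_i)=a_j\wedge W^+\omega_k-a_k\wedge W^+\omega_j .
\end{equation}
For an Einstein metric, $\mathcal R\omega_i=(W^++s/12)\omega_i$ with $s$ constant. In that case \eqref{eq:bianchi} is the Bianchi identity, obtained by applying $d$ to the second equation of \eqref{eq:cartan}.

\begin{lemma}\label{lem}
If $\delta W^+=0$, then in any frame with $W^+\omega_i=\lambda_i\omega_i$,
\begin{align}
d\lambda_i&=(\lambda_k-\lambda_i)X_j+(\lambda_j-\lambda_i)X_k,\label{eq:A}\\
\dv X_i&=-2\lambda_i-\tfrac s6-\ip{X_j}{X_k}+\ip{X_i}{X_j+X_k}.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:bianchi} reads $d(\lambda_i\omega_i)=(\lambda_kX_j+\lambda_jX_k)\wedge\omega_i$. Subtracting $\lambda_i$ times \eqref{eq:lee} gives \eqref{eq:A}. Next, $*X_i=-a_i\wedge\omega_i$, so \eqref{eq:cartan} and \eqref{eq:lee} give
\[
d{*X_i}=-\mathcal R\omega_i\wedge\omega_i-a_j\wedge a_k\wedge\omega_i+a_i\wedge(X_j+X_k)\wedge\omega_i .
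\]
This is \eqref{eq:B}, because $\ip{J_ia_j}{a_k}=\ip{J_kJ_ia_j}{J_ka_k}=\ip{X_j}{X_k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:simple}}\label{sec:proof}

The top eigenvalue $\alpha$ is simple, hence smooth and positive. Its eigenform $\omega$ of length $\sqrt2$ is locally smooth and unique up to sign. It is therefore globally defined on $M$ or on a double cover, and on $M$ itself if $M$ is simply connected. Define $\theta$, $f$ and $V$ by
\[
d\omega=\theta\wedge\omega,\qquad f=\alpha^{2/3},\qquad V=df+f\theta ,
\]
so that $d(f\omega)=V\wedge\omega$. They do not depend on the sign of $\omega$, and are smooth on all of $M$.

\medskip
\noindent\emph{Step 1: the identity.}
Let $M'$ be the union of $\{\beta>\gamma\}$ and the interior of $\{\beta=\gamma\}$. It is open and dense. Near each of its points there is a frame of eigenforms with $\omega_1=\omega$ and $(\lambda_1,\lambda_2,\lambda_3)=(\alpha,\beta,\gamma)$. In this frame $\theta=X_2+X_3$, by \eqref{eq:lee}. Put
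\[
u=\beta-\gamma,\qquad N=X_3-X_2 .
\]
Since $\alpha-\beta=\frac12(3\alpha-u)$ and $\alpha-\gamma=\frac12(3\alpha+u)$, Lemma~\ref{lem} gives
\begin{align*}
d\alpha&=\tfrac12uN-\tfrac32\alpha\theta,\\
du&=\tfrac32\alpha N-\tfrac12u\theta-2uX_1,\\
\dv N&=2u+2\ip{X_1}{N}.
\end{align*}
The first equation says that
\begin{equation}\label{eq:V}
V=\tfrac13\alpha^{-1/3}uN .
\end{equation}
By the product rule,
\begin{align*}
3\alpha^{1/3}\dv V&=u\dv N+\Big\langle du-\frac{u}{3\alpha}\,d\alpha,\;N\Big\rangle\\
&=2u^2+2u\ip{X_1}{N}+\Big\langle\frac{9\alpha^2-u^2}{6\alpha}\,N-2uX_1,\;N\Big\rangle\\
&=2u^2+\frac{9\alpha^2-u^2}{6\alpha}\,|N|^2 .
\end{align*}
This is \eqref{eq:main}, since $9\alpha^2-u^2=4(\alpha-\beta)(\alpha-\gamma)$.

\medskip
\noindent\emph{Step 2: integration.}
By \eqref{eq:main}, the inequality $\dv V\ge\frac23\alpha^{-1/3}(\beta-\gamma)^2$ holds on $M'$, and so on $M$ by continuity. Since $\int_M\dv V=0$, we get $\beta\equiv\gamma$. Hence $M'=M$. Now \eqref{eq:V} gives $V\equiv0$, and then \eqref{eq:main} gives $N\equiv0$.

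\medskip
\noindent\emph{Step 3: the K\"ahler structure.}
Let $J$ be the almost complex structure defined by $h$ and $\omega$. Its $(2,0)$-forms are spanned by $\Omega=\omega_2+\sqrt{-1}\,\omega_3$. As $X_2=X_3$, equation \eqref{eq:lee} gives $d\Omega=(X_1+X_2)\wedge\Omega$. For any $(1,0)$-form $\xi$ we have $\xi\wedge\Omega=0$, and differentiating gives $d\xi\wedge\Omega=0$. So $d\xi$ has no $(0,2)$-part, and $J$ is integrable. The Hermitian metric $fh$ has fundamental form $f\omega$, which is closed because $V=0$. Thus $\alpha^{2/3}h$ is K\"ahler. \qed

\section{Proof of Theorem \ref{thm:wu}}\label{sec:converse}

If $\det W^+>0$, then $\alpha>0>\beta$, and Theorem~\ref{thm:simple} applies.

The converse is classical, and we include its proof. Suppose that $g=\psi^2h$, with $\psi>0$, is K\"ahler, with K\"ahler form $\psi^2\omega$. On any K\"ahler surface, $W^+_g$ acts as $s_g/6$ on the K\"ahler form and as $-s_g/12$ on its orthogonal complement \cite{Besse,Der}. Also $W_h^+=\psi^2W_g^+$. So Lemma~\ref{lem} applies to any frame with $\omega_1=\omega$, with
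\[
\lambda_1=\psi^2s_g/6,\qquad \lambda_2=\lambda_3=-\lambda_1/2 .
\]
Since $\psi^2\omega$ is closed, \eqref{eq:lee} gives $X_2+X_3=-2\,d\log\psi$. Then \eqref{eq:A} reads $d\lambda_1=3\lambda_1\,d\log\psi$, so $\lambda_1=c\psi^3$ for a constant $c$. Integrating the conformal change formula $\psi^3s_g=s\psi-6\Delta\psi$ gives
\begin{equation}\label{eq:sign}
6c\int_M\psi^4=\int_Ms\psi .
\end{equation}
As $s>0$, we have $c>0$, and so $\det W^+=\lambda_1^3/4>0$. \qed

\appendix
\section{Allowing zeros of $W^+$}

Wu also treats the condition $\det W^+\ge0$, that is, $\beta\le0$. Catino and Dameno \cite[Theorem 1.4]{CD} extend this as follows, using a capacity argument and B\"ar's theorem on zero sets. With \eqref{eq:main}, a cutoff suffices. Like these authors, we quote one fact from \cite[Proposition 5]{Der}: on a connected oriented Einstein four-manifold where $W^+$ has at most two distinct eigenvalues at each point, $W^+$ vanishes either everywhere or nowhere.

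\begin{proposition}
Let $(M,h)$ be compact and Einstein, with $\beta\le\rho\alpha$ for a constant $\rho<1$. Then either $W^+\equiv0$, or $s>0$ and the conclusion of Theorem~\ref{thm:simple} holds.
\end{proposition}

\begin{proof}
Step 1 applies on $U=\{\alpha>0\}$. There $t=u/(3\alpha)$ satisfies $0\le t\le t_0:=(1+2\rho)/3<1$. On the dense open set $U\cap M'$ we have
\[
V=ftN,\qquad df=f(tN-\theta),\qquad \dv\theta=2\alpha-\tfrac s3+\tfrac12(|\theta|^2-|N|^2),
\]
the last by \eqref{eq:B}. Put $E=f|\nabla\omega|^2=f(|\theta|^2+|N|^2)$. Then $|\ip{df}{V}|\le2fE$, and for some constant $C$,
\[
\Delta f=\dv V+f\Big(\tfrac s3-2\alpha+\tfrac12(|\theta|^2+|N|^2)-t\ip{\theta}{N}\Big)\ge\tfrac12(1-t_0)E-C .
\]
Both inequalities extend to $U$ by continuity.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $\chi_\varepsilon=\chi(f/\varepsilon)$ has compact support in $U$, and
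\[
\int_U\chi_\varepsilon\Delta f=-\varepsilon^{-1}\int_U\chi'(f/\varepsilon)|df|^2\le0 .
\]
Letting $\varepsilon\to0$ shows that $\int_UE<\infty$. Consequently
\[
\int_U\chi_\varepsilon\dv V=-\varepsilon^{-1}\int_U\chi'(f/\varepsilon)\ip{df}{V}\le4\max\chi'\int_{\{0<f\le2\varepsilon\}}E\longrightarrow0 .
\]
By \eqref{eq:main}, $\beta=\gamma$ on $U$, and hence on $M$. By the quoted fact, either $W^+\equiv0$ or $U=M$. In the second case Theorem~\ref{thm:simple} applies, and \eqref{eq:sign}, with $\psi=\alpha^{1/3}$ and $c=1$, shows that $s>0$.
\end{proof}

\end{document}
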